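\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ssw}{\mathbf{sw}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Seiberg-Witten invariants and irreducible tangent cones]
{Seiberg-Witten invariants and irreducible tangent cones\\
(localization and rigidity)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset \C^3$ be an isolated singularity whose link is a rational
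homology sphere. Assume that some normalized weighted blow-up of $X$ has an
irreducible exceptional curve $C$. We show that the failure of the
Seiberg-Witten invariant conjecture of N\'emethi and Nicolaescu is concentrated
on $C$, and we compute it exactly. In particular, the conjecture holds, with
arbitrary higher order terms, if a weighted initial form of the equation is
irreducible and defines a curve with at most one cusp. We deduce that, among
the singularities with reduced and irreducible tangent cone, the link
determines the geometric genus, the Milnor number and the signature, even where
the conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

This article takes up the problem behind the series \cite{NN1,NN2,NN3} of
N\'emethi and Nicolaescu. Let $M$ be the link of a normal surface singularity,
and assume that it is a rational homology sphere. With the conventions of
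\cite{NN3}, set
$$\fs(M):=\ssw^0_M(\sigma_{can})-(K^2+\#\cV)/8 .$$
Here $\ssw^0_M(\sigma_{can})$ is the modified Seiberg-Witten invariant of the
canonical $spin^c$ structure, $K$ is the canonical cycle of a good resolution,
and $\cV$ is the set of its exceptional curves.

\subsection{Conjecture.}\label{conj} \cite{NN1} \ {\em Let
$X=\{f=0\}\subset(\C^3,0)$ be an isolated singularity whose link $M$ is a
rational homology sphere. Then}
\begin{equation*}p_g(X)=\fs(M).\tag{1}\end{equation*}

The signature and the Milnor number of $f$ are $\sigma=-8p_g-K^2-\#\cV$ and
$\mu=12p_g+K^2+\#\cV$. Thus (1) says that $\sigma/8=-\ssw^0_M(\sigma_{can})$.
It is proved in \cite{NN3} for suspensions of irreducible plane curves, and it
fails for some superisolated singularities \cite{LMN}. Two questions remain.
What causes the failure? And does the link determine $p_g$ nevertheless, as
conjectured in \cite{MN}?

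Choose local coordinates and positive weights on $(\C^3,0)$, and normalize the
strict transform of $X$ in the weighted blow-up. If the reduced exceptional
curve $C$ of the resulting surface is irreducible, we call its valuation $v$ a
{\em root} of $X$, and we write $X_v$ for the surface. This happens whenever
the weighted initial form of $f$ is irreducible. It can also happen when this
form is a power. No genericity is imposed on the higher order terms, so the
singularities $X_i$ of $X_v$, with links $M_i$, can be very complicated.

The curve $C$ is rational and cuspidal. The sheaf
$\cM_j:=\cO_{X_v}(-jC)/\cO_{X_v}(-(j+1)C)$ generates a line bundle on its
normalization $\PP^1$. Let $d_j$ be the degree of this bundle. For $Q\in C$,
let $S_{Q,j}\subset\Z_{\geq0}$ be the set of vanishing orders at $Q$, measured
in this bundle, of the local sections of $\cM_j$. Set
$$\Delta_j(t):=\prod_{Q\in \mathrm{Sing}\,C}
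\Big((1-t)\sum_{n\in S_{Q,j}}t^n\Big).$$

\subsection{Theorem. Localization.}\label{A} {\em Let $X$ be as in \ref{conj},
and let $v$ be a root.

(a) The graded ring $G=\gr_v\cO_X$ equals $\bigoplus_jH^0(C,\cM_j)$, and it is
a complete intersection.

(b) Each $X_i$ satisfies $p_g(X_i)=\fs(M_i)$.

(c) If $a(G)$ denotes the $a$-invariant of $G$, then}
\begin{equation*}
p_g(X)=\sum_{j\leq a(G)}\dim G_j+\sum_i\fs(M_i),\tag{2}
\end{equation*}
\begin{equation*}
p_g(X)-\fs(M)=\sum_{j\geq0}\Big(h^0(C,\cM_j)-
[t^{d_j}]\frac{\Delta_j(t)}{(1-t)^2}\Big).\tag{3}
\end{equation*}

In particular, if the initial form is irreducible, then the error in (1)
depends on this form alone.

\subsection{Theorem. Vanishing of the error.}\label{B} {\em Let $X$ be as in
\ref{conj}. Then (1) holds in each of the following cases.

(a) Some weighted initial form of $f$ is irreducible, and the curve it defines
in the weighted projective plane has at most one singular point.

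(b) $X$ has a root, and its minimal good resolution graph is star-shaped.}

\subsection{Theorem. Rigidity.}\label{Cthm} {\em Let $X$ and $X'$ be as in
\ref{conj}, with the same oriented link. Assume that the tangent cone of $X$ is
reduced and irreducible.

(a) If $X$ violates (1), then the tangent cone of $X'$ is reduced and
irreducible of the same degree.

(b) If the tangent cone of $X'$ is reduced and irreducible, then $X$ and $X'$
have the same geometric genus, Milnor number and signature.}

\vspace{2mm}

These results do not settle the topological invariance of $p_g$ for all
hypersurfaces. We do not claim that a root always exists. For a general root,
we also do not prove that the first sum in (2) is determined by the link.

\subsection{A short historical survey.}
Conjecture \ref{conj} extends the Casson invariant conjecture of Neumann and
Wahl \cite{NW}. Besides the suspensions of \cite{NN3}, the identity (1) is
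known for weighted homogeneous singularities \cite{NN2}, for splice quotients
\cite{NO,BN2}, and for Newton non-degenerate hypersurfaces \cite{S}. Within the
class of \cite{NN3}, and within the Newton non-degenerate class, the link even
determines the embedded topological type \cite{MN,BN1}.

The counterexamples of Luengo, Melle and N\'emethi \cite{LMN} are
superisolated. For these $X_v$ is smooth, and (3) reduces to the formula
studied by Fern\'andez de Bobadilla, Luengo, Melle and N\'emethi \cite{FLMN}.
Borodzik and Livingston \cite{BL} proved that its right hand side vanishes for
unicuspidal plane curves. N\'emethi and Sigur\dh sson \cite{NS} expressed the
geometric genus of superisolated and of Newton non-degenerate singularities by
path lattice cohomology. These two classes are defined by genericity conditions
which make the resolution explicit. In our situation no explicit resolution is
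available.

\subsection{A few words about the proof.}
The surgery formulae of Okuma \cite{O} and Braun--N\'emethi \cite{BN2} reduce
(1) to the comparison of two series at each vertex. Away from the root, we view
$X$ as a curve in a bidisc over $\C((\tau))$. Key polynomials show that its
graded rings are towers of monic extensions. The Algebraic Lemma \ref{alg} says
that such a tower is spanned by monomials if its curve is contractible. This
yields an identity between an Alexander invariant and a semigroup of values,
\ref{alex}. It extends \cite[6.6]{NN3}, and it is in the spirit of
\cite{CDG,NW2}.

Section 5 treats the root. Following the idea of \cite{BL}, we use the Heegaard
Floer correction terms, now for singular ambient surfaces. The three theorems
are proved in section 6.

\subsection{Notations.}
All links are rational homology spheres. We write $[t^n]$ for the coefficient
of $t^n$. Filtrations are multiplicative, and indexed by discrete subgroups of
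$\Q$. A {\em node} of a graph is a vertex of degree at least three.

\section{Preliminaries and notations}

\subsection{Partial resolutions.}
Let $X$ be a normal surface singularity. Fix a good resolution, with tree
$\Gamma$, curves $E_u$ and vertex degrees $\delta_u$. Let $v$ be any vertex. By
contracting the components of $\Gamma\setminus v$, called {\em branches}, we
get a surface $X_v$. We denote the resulting germs by $X_i$, their links by
$M_i$, and the image of $E_v$ by $C_v$. The map $E_v\to C_v$ is bijective. We
define $\cM_j$, $d_j$, $S_{Q,j}$ and $\Delta_j$ as in the introduction.

\subsection{The surgery formulae.}\label{surg}
Set $c_u(n):=[t^n](1-t)^{\delta_u-2}$, and
$$z_v(j):=\sum_{l}\ \prod_{u\in\cV}c_u(-l\cdot E_u),\qquad
h_v(j):=\dim(\gr_v\cO_X)_j,$$
where $l$ runs over the integral cycles with $E_v$-coefficient $j$. Both
numbers are unchanged by blow-ups. Let $Z_v(t)$ and $H_v(t)$ be their
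generating series.

The {\em periodic constant} $\pc$ of such a series is the value at $1$ of its
polynomial part. Equivalently, for suitable $N$ and $k\gg0$, the sum of its
first $kN$ coefficients is a polynomial in $k$ with constant term $\pc$. By the
main theorem of \cite{BN2}, whose sign convention is opposite to ours,
\begin{equation*}\fs(M)=\pc Z_v+\sum_i\fs(M_i).\tag{4}\end{equation*}
If $C_v$ is $\Q$-Cartier, then (cf. \cite{O})
\begin{equation*}p_g(X)=\pc H_v+\sum_ip_g(X_i).\tag{5}\end{equation*}
Indeed, let $l$ be the pull-back of a Cartier multiple of $C_v$. By
Riemann--Roch, the colength of $H^0(\cO(-kl))$ in $\cO_X$ is
$\chi(\cO_{kl})+p_g-h^1(\cO(-kl))$. For $k\gg0$, Serre vanishing on $X_v$ gives
$h^1(\cO(-kl))=\sum_i p_g(X_i)$.

\subsection{Contractible curves.}\label{AZ}
Let $Y=\C^2/H$, where $H$ is a finite cyclic linear group acting freely off the
origin. Let $B\subset Y$ be a closed algebraic curve homeomorphic to $\C$.

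(a) By a theorem of Arzhantsev and Zaidenberg \cite{AZ}, $B$ is the closure of
an orbit of a $\C^*$-action on $Y$.

(b) The components of the preimage of $B$ in $\C^2$ are homeomorphic to $\C$,
and they can meet only at the origin. Hence, by the theorems of
Abhyankar--Moh--Suzuki and Lin--Zaidenberg (see \cite[\S1.1]{AZ}), there are
polynomial coordinates in which the reduced equation of this preimage is either
weighted homogeneous with positive weights, or a polynomial in one coordinate.

\subsection{The correction terms.}\label{dinv}
The invariant $d(M,\sigma)$ of Ozsv\'ath and Szab\'o is additive under
connected sums. If $M$ bounds a negative definite 4-manifold $W$, then every
extension of $\sigma$ to $W$ satisfies $c_1^2+b_2(W)\leq4d(M,\sigma)$
\cite[9.6]{OS}. If $W$ is a good resolution of a rational singularity, then
equality holds for some extension \cite{N}.

\section{Some general facts about graded rings}

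\subsection{Towers.}
A {\em tower} over a graded domain $A$ is a graded domain obtained from $A$ by
finitely many steps $A\leadsto A[\xi]/(P)$. At each step $P$ is homogeneous,
and monic of degree at least two in $\xi$.

The next proposition uses MacLane's key polynomials \cite{ML}. It is a variant
of results of Cutkosky--Mourtada--Teissier \cite{CMT} and Ahmadian--Cutkosky
\cite{AC}, who start from a monic extension of a valued ring.

\subsection{Proposition.}\label{tower} {\em Let $D\subset B$ be domains
containing $\C$, complete for a filtration $\varphi$. Assume that
$\gr_\varphi B$ is finite and free over $\gr D$, that $\varphi|_D$ is a
valuation, and that this valuation has only one extension $v$ to the fraction
field of $B$.

(a) One has $\varphi\leq v$, and the kernel of $\gr_\varphi B\to\gr_vB$ is the
nilradical.

(b) Assume that $\gr_\varphi B=\cA/(F^n)$, where $\cA$ and $A:=\cA/(F)$ are
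graded domains, and $A$ is free over $\gr D$. Then $\gr_vB$ is a tower over
$A$. Each new variable has larger degree than the preceding equation, the first
equation being $F$.}

\begin{proof}
(a) A homogeneous basis of $\gr_\varphi B$ lifts to a $D$-basis $b_i$ of $B$.
This basis is {\em orthogonal}, that is,
$\varphi(\sum d_ib_i)=\min(\varphi(d_i)+\varphi(b_i))$. Hence the coefficients
$c_i$ of the characteristic polynomial of any $b\in B$ satisfy
$v(c_i)\geq i\varphi(b)$, and so $v(b)\geq\varphi(b)$. Since the extension $v$
is unique, also $v(c_i)\geq iv(b)$. Thus, if $v(b)>\varphi(b)$, the
$\varphi$-initial form of $b$ is nilpotent.

(b) By (a), $A\subset\gr_vB$, with equality if $n=1$. Let $n\geq2$. Lift a
homogeneous basis of $A$ to elements $e_j\in B$, and lift $F$ to $g\in B$. Then
the $e_jg^i$ with $i<n$ form an orthogonal basis. On $V:=\bigoplus De_j$ we
have $\varphi=v$.

If the $v$-initial form of $g$ lies in $A$, subtract from $g$ an element of $V$
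with the same initial form. This raises $v(g)$ and keeps the $\varphi$-initial
form $F$. Now $v$ and $\varphi$ define two norms on a finite dimensional vector
space over the completed fraction field of $D$, so $v-\varphi$ is bounded.
Hence we may assume that the $v$-initial form of $g$ is not in $A$.

Write $g^n=\sum_{i<n}a_ig^i$ with $a_i\in V$, and set
$\gamma:=\min_i v(a_i)/(n-i)$. Then $\varphi(g)<\gamma\leq v(g)$. Define a
filtration $\psi$ by
$$B^{\psi\geq k}:=\sum_{i\geq0}g^iB^{\varphi\geq k-i\gamma}.$$
Then $\varphi\leq\psi\leq v$. The ring $\gr_\psi B$ is a quotient of
$A[\xi]/(P)$, where $\deg\xi=\gamma$, and
$P=\xi^n-\sum\mathrm{in}(a_i)\xi^i$, with the sum over those $i$ which realize
$\gamma$. By completeness, every $b$ can therefore be written as
$\sum d_{ij}e_jg^i$ with $v(d_{ij})+v(e_j)+i\gamma\geq\psi(b)$. This expression
is unique, so $\gr_\psi B=A[\xi]/(P)$.

By (a), the nilradical of this ring is prime. Thus $P=P_1^{n'}$, with $P_1$
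monic and irreducible over the fraction field of $A$. The coefficients of $P_1$
are polynomials over $\Q$ in those of $P$, so they lie in $A$. Since
$P\neq\xi^n$, the choice of $g$ shows that $P_1$ is not linear. We continue by
induction, with $(\psi,A[\xi],P_1,n')$ in place of $(\varphi,\cA,F,n)$.
\end{proof}

\subsection{Algebraic Lemma.}\label{alg} {\em Grade
$\cA=\C[\tau^{\pm1},x,y]$ by rational degrees, with $\deg\tau>0$. Let $R$ be a
tower over a domain $\cA/(F)$, with $F\neq0$. Assume that $\Spec R_0$ is
homeomorphic to $\C$. Then $R$ is {\em monomial}: there are a coordinate $s$ on
the normalization of $\Spec R_0$, and elements $\rho_j\in R_j$, such that each
non-zero $R_j$ has a basis consisting of elements $\rho_js^n$ with $n\geq0$.}

\begin{proof}
{\em Step 1. Reductions.} Each step of the tower is flat, so it induces an open
map between the spectra of the degree zero parts. Hence all these curves are
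unibranch. They are finite images of $\C$, so they are homeomorphic to $\C$.

The curve of $\cA/(F)$ lies on the toric surface $\Spec\cA_0$. The action of
\ref{AZ}(a) lifts to the rank one reflexive modules $\cA_j$, hence to their
torsion free restrictions to the curve. So $\cA/(F)$ is monomial.

It remains to show that if $R$ is monomial, then so is $R'=R[\xi]/(P)$. The
degrees occurring in $R$ form a group. Let $e$ be the order of $\deg\xi$ modulo
this group. Then $P$ is a polynomial in $\xi^e$, and each graded piece of $R'$
is a power of $\xi$ times a graded piece of $R[\xi^e]/(P)$. So we may assume
that $w:=\deg\xi$ occurs in $R$, and that $m:=\deg_\xi P\geq2$. Then
$\Spec R_0'\to\Spec R_0$ induces a polynomial map $s=\pi(r)$ of degree $m$
between the normalizations.

\vspace{1mm}
{\em Step 2. There is at most one twisted point.} Over a point $q\in\Spec R_0$
lies one $\C^*$-orbit of $\Spec R$. Let $\Lambda_q$ be the group of degrees of
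its coordinate ring. Call $q$ {\em twisted} if $w\notin\Lambda_q$. On the
orbit, $P$ becomes
$$\bar P=\xi^k\prod_i(\xi^\kappa-\epsilon_i)^{l_i},$$
where $\kappa$ is the order of $w$ modulo $\Lambda_q$, and the $\epsilon_i$ are
distinct units. The factors correspond to the points of $\Spec R_0'$ over $q$.
These points are unibranch, so by Hensel's lemma the ramification indices of
$\pi$ are $k$ and $\kappa l_i$.

Hence a twisted point contributes at least $(m-1)/2$ to the total finite
ramification $m-1$. Suppose that there are two such points. Then at both of
them $\kappa=2$ and $k=l_i=1$, and $\pi$ has no other ramification. So
$\bar P$ is separable at every point, and $\pi$ is a Chebyshev polynomial.
After affine changes of coordinates,
$$r=(\sigma+\sigma^{-1})/2,\qquad s=(\sigma^m+\sigma^{-m})/2 .$$
At $s=\pm1$ the normalization of $R$ has a unit of degree $2w$. It has none of
degree $w$, since otherwise the separability of $\bar P$ would make $\pi$
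unramified there. So a generator $\rho$ of its degree $w$ part satisfies
$\rho^2=(s^2-1)\epsilon$, with $\epsilon$ a unit.

Set $h:=\frac12(\sigma^m-\sigma^{-m})\,\xi/\rho$. As $h^2=\xi^2/\epsilon$, this
is a Laurent polynomial in $\sigma$, and $h(1/\sigma)=-h(\sigma)$. Let $\zeta$
be a primitive $m$-th root of unity. The values $h(\zeta^i\sigma)$ are the
roots of $\bar P$ divided by $\sqrt\epsilon$, so they are distinct. Hence
$h(\zeta\sigma)-h(\sigma)$ is a non-zero monomial. This is impossible, since
opposite exponents occur in it together.

\vspace{1mm}
{\em Step 3. We may assume that no point $q\neq0$ is twisted.} If $R_0=\C[s]$,
then all the $R_j$ are free, and we can move the origin. Otherwise no element
of $R_0$ has a linear term. Suppose that $q\neq0$ is twisted. Then $\rho_w$ is
a unit at all the other points. So a power of $\rho_w$, divided by a power of
$\tau$, is an element $c(s-q)^N$ of $R_0$ with $N>0$. This is a contradiction.

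Now $\rho:=\rho_w$ is a unit off $s=0$. Hence each
$\rho_{j-kw}\rho^k/\rho_j$ is a monomial in $s$, and $\rho_j^{-1}R[\xi]_j$ is
spanned by monomials in $s$ and $\xi/\rho$. In particular $Y:=\Spec R[\xi]_0$
is a toric surface, smooth off $s=0$, but possibly not normal. It contains the
curve $B:=\Spec R'_0$. The modules $R[\xi]_j$ are Cohen--Macaulay, since $R$ is
a complete intersection. If $Y$ is normal, we conclude by \ref{AZ}(a) as in
Step 1.

\vspace{1mm}
{\em Step 4. If $Y$ is not normal, then $\pi^{-1}(0)$ is one point.} This is
clear if $B$ misses the one-dimensional orbit $O=\{s=0,\ \xi\neq0\}$. Assume
that it meets $O$. There $B$ is unibranch and has the equation $P/\xi^m$, so
the normalization $\C^2/H\to Y$ is injective over $O$. But $Y$ is not normal
along $O$. Hence no monomial regular on $\{\xi\neq0\}\subset Y$ has order
exactly one along $O$.

Let $(s_1,s_2)$ be toric coordinates on $\C^2$, with $\{s_1=0\}$ lying over the
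closure of $O$. By the above, the equation $\tilde P$ of the preimage of $B$
has no terms linear in $s_1$. So every critical point of the non-constant
polynomial $\tilde P(0,s_2)$ is a critical point of $\tilde P$. We apply
\ref{AZ}(b).

In the weighted homogeneous case, all the critical points of $\tilde P$ lie on
$\{\tilde P=0\}$. Hence $\tilde P(0,s_2)$ has only one root.

In the other case, $\tilde P$ is a polynomial in some coordinate $g$. Then
$\partial g/\partial s_1=0$ on $\{s_1=0\}$. As $dg$ never vanishes, $g(0,s_2)$
is linear. So each component of $\{\tilde P=0\}$ meets $\{s_1=0\}$ once. Since
$H$ permutes these components transitively, the claim follows.

\vspace{1mm}
{\em Step 5. Conclusion.} We can now take $s=r^m$. Over $s\neq0$ the polynomial
$\bar P$ is separable. So $h:=\xi/\rho$ is a Laurent polynomial in $r$, and
$h(\zeta r)-h(r)$ is a monomial. Hence $h$ is the sum of a monomial $cr^\beta$
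and a Laurent polynomial in $s$. The trace of $\xi$ lies in $R_w$. After
subtracting $1/m$ times this trace, $\xi=c\rho r^\beta$. Then
$R'_j=\bigoplus_{i<m}\xi^iR_{j-iw}$ has the required form.
\end{proof}

\section{The planar branches}

\subsection{Definition.}\label{planar}
Let $W$ be a normal surface germ, possibly smooth. Let $\tau\in\cO_W$ have an
irreducible zero set, and set $\mathbb K:=\C((\tau))$. The generic fiber
$W_\eta$ of the formal spectrum of $\hat\cO_W$ over $\C[[\tau]]$ is a smooth
$\mathbb K$-analytic curve \cite{Ber}. We call $(W,\tau)$ {\em planar} if two
elements $x,y\in\hat\cO_W[1/\tau]$ embed $W_\eta$ as a closed curve in an open
bidisc.

\subsection{Lemma.}\label{isplanar} {\em If $v$ is a root of $X$, then each
$X_i$ is planar, with $\{\tau=0\}=C_v$.}

\begin{proof}
Locally, the weighted blow-up of $\C^3$ is the quotient of a smooth germ by a
diagonal action of $\Z_r$. Let $x_0,x_1,x_2$ be the coordinates, with
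$\{x_0=0\}$ exceptional. The group acts faithfully on $x_0$. Take
$\tau=x_0^r$, and invariant monomials $x=x_1x_0^{k_1}$ and $y=x_2x_0^{k_2}$.
They identify the generic fiber of the ambient germ with an open bidisc. The
strict transform of $X$ gives a closed curve in it. The normalization is an
isomorphism off $\tau=0$, so $(X_i)_\eta$ is a connected component of this
curve.
\end{proof}

\subsection{Notations.}
In the rest of this section $(W,\tau)$ is planar. Fix a good resolution of
$(W,\{\tau=0\})$, and regard the strict transform of $\{\tau=0\}$ as the top of
the tree. Then each exceptional vertex $u$ has a parent $u^+$, and $\delta_u$
counts the edge to $u^+$ too. Set $o_u:=E_u\cap E_{u^+}$.

Let $\Gamma_u$ consist of $u$ and its descendants. Let $W_u$ be the germ
obtained by contracting $\Gamma_u$, and set $\cS_u:=\hat\cO_{W_u}[1/\tau]$. If
we contract only $\Gamma_u\setminus u$, the image of $E_u$ is a curve $C_u$,
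with its sheaves $\cM_j$.

The tube in $W_\eta$ over the affine curve $C_u\setminus o_u$ is an affinoid.
Let $\cB_u$ be its algebra. The supremum norm $|\cdot|_u$ is given by the order
along $E_u$, and
$$\gr\cB_u=\bigoplus_{j\in\Z}H^0(C_u\setminus o_u,\cM_j).$$
The tube over $o_u$ is an open annulus, and the union of the two tubes is open
in $W_\eta$.

\subsection{Proposition.}\label{vertex} {\em The ring $\gr\cB_u$ is monomial,
and $\cS_u$ is dense in $\cB_u$.}

\begin{proof}
Let $\mathbb K'=\C((\tau'))$, with $\tau'^k=\tau$, be the algebraic closure of
$\mathbb K$ in $\cB_u$. The orders of $\tau$ on $\Gamma_u$ are divisible by
$k$. So is its order along $E_{u^+}$, since $\mathrm{div}(\tau)\cdot E_u=0$.
The resolution of $W_u$ is simply connected, hence $\tau'\in\cS_u$.

By Hensel's lemma, a homogeneous element of $\gr\cB_u$ which is algebraic over
$\C[\tau^{\pm1}]$ lies in $\C[\tau'^{\pm1}]$. One of the coordinates, say $x$,
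is not in $\mathbb K'$. Therefore, for some $c\in\mathbb K'$, the initial form
of $x-c$ is transcendental over $\C[\tau^{\pm1}]$. A power of this form,
divided by a power of $\tau$, is a non-constant regular function on
$C_u\setminus o_u$. So it has a pole at $o_u$. Thus $|x-c|>|x-c|_u$ on the part
of the annulus adjacent to the affinoid.

Take a closed sub-bidisc over $\mathbb K'$, with rational radii, which contains
the affinoid and whose first factor is $\{|x-c|\leq|x-c|_u\}$. By the above,
the affinoid is a connected component of the intersection of the curve with
this bidisc. Hence $\cB_u=T/I$, where $T$ is the algebra of the bidisc. In
particular, $\mathbb K'[x,y]\subset\cS_u$ is dense in $\cB_u$.

We have $\gr T=\C[\tau'^{\pm1},x,y]=:\cA$. Over a finite extension of
$\mathbb K'$, the ring $T$ becomes a Tate algebra, which is factorial, so $I$
and $\gr I$ become principal. Hence $\gr I$ is invertible, and therefore
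principal. Let $\varphi$ be the quotient filtration of $\cB_u$. Noether
normalization gives a subring $D=\mathbb K'\langle\alpha\rangle$ such that
$\gr_\varphi\cB_u=\cA/\gr I$ is finite and free over $\gr D$. The Gauss
valuation of $D$ has only one extension, because $C_u$ is irreducible.

By \ref{tower}(a), $\gr I=(F^n)$ with $F$ prime. By \ref{tower}(b), $\gr\cB_u$
is a tower over $\cA/(F)$. Now apply \ref{alg}.
\end{proof}

\subsection{The semigroups of an edge.}
Choose local equations $\eta_1$ of $E_{u^+}$ and $\eta_2$ of $E_u$ at $o_u$.
Expand the non-zero elements of $\cS_u$ as $\sum c_{kj}\eta_1^k\eta_2^j$. Let
$\Sigma^+_u$ be the semigroup of leading exponents $(k,j)$ obtained by
minimizing first $k$ and then $j$. Let $\Sigma^-_u$ be the one obtained in the
opposite order. Thus $\Sigma^+_u$ records the orders of local sections on the
parent curve. By \ref{vertex}, $\Sigma^-_u$ records the orders at $o_u$ of the
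elements of $\gr\cB_u$.

\subsection{Proposition.}\label{edge} {\em After finitely many blow-ups of
intersection points, $\Sigma^+_u=\Sigma^-_u=:\Sigma_u$ for every $u$. Moreover,
each $(k,j)\in\Sigma_u$ is realized by an element of $\cS_u$ which equals
$\eta_1^k\eta_2^j$ times a unit at $o_u$.}

\begin{proof}
Fix an edge $(u^+,u)$. Its monomial valuations $\nu_\theta$, normalized by
$\nu_\theta(\tau)=1$, form a segment $0\leq\theta\leq1$ running from $u^+$ to
$u$. We identify an exponent with the affine function
$\theta\mapsto\nu_\theta(\eta_1^k\eta_2^j)$. This is compatible with blow-ups.
For $g\in\cS_u$ the function $\nu_\theta(g)$ is concave and piecewise affine.
By the maximum principle it is non-decreasing. So the elements of
$\Sigma:=\Sigma^+_u$ have non-negative slopes. As $\Sigma$ contains the
exponents of $\tau^{\pm1}$, it is finitely generated.

Realize its generators by functions $g_i\in\cS_u$. Let $\theta_1>0$ be the
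first break point of the functions $\nu_\theta(g_i)$, or $1$ if there is none.
Blow up until $\theta_1$ is a vertex. On the edges over $[0,\theta_1]$, the
$g_i$ are monomials times units.

For each element of $\Sigma$ fix one product of the $g_i$ which realizes it. By
successive subtraction of leading terms in the complete local ring
$\hat\cO_{W_u}$, every element of $\cS_u$ is a convergent series in these
products. Let $u'$ be a vertex over $(0,\theta_1]$. Its field $\mathbb K'$ is
the same as that of $u$, so $\cS_u$ is dense in $\cB_{u'}$. The initial forms
of our products in $\gr\cB_{u'}$ have distinct exponents, hence they form a
basis. Therefore $\Sigma^-_{u'}=\Sigma$.

If $u'\neq u$, then $u'$ has exactly one child $u''$, and $C_{u'}$ is smooth
away from the corresponding point. By \ref{vertex}, $\gr\cB_{u'}$ has a basis
of sections whose zeros and poles are only at this point and at $o_{u'}$. Hence
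$\Sigma^+_{u''}=\Sigma^-_{u'}=\Sigma$.

So if $\theta_1<1$, we can start again from $\theta_1$, realizing the same
generators by new functions. At each break point, two exponents agree whose
slopes lie between $0$ and the largest slope of a generator. Thus the break
points have bounded denominators, and the process stops.
\end{proof}

From now on we use such a resolution. The topological counterpart of $\Sigma_u$
is the function
$$z_u(k,j):=\sum_l\ \prod_{w\in\Gamma_u}c_w\big(-(l+kE_{u^+})\cdot E_w\big),$$
where $l$ runs over the integral cycles on $\Gamma_u$ with $E_u$-coefficient
$j$.

\subsection{Theorem.}\label{alex} {\em (a) $z_u(k,j)=1$ if $(k,j)\in\Sigma_u$,
and $z_u(k,j)=0$ otherwise.

(b) Each $W_u$, and in particular $W$, satisfies (1).}

\begin{proof}
We use induction from the leaves. Let $u_1,\ldots,u_b$ be the children of $u$.
By definition,
$$z_u(k,j)=[t^{-jE_u^2-k}]\ (1-t)^{b-1}\prod_{i=1}^b\sum_nz_{u_i}(j,n)\,t^n .$$
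By induction, the $i$-th sum lists the orders at $o_{u_i}$ of the local
sections of $\cM_j$, measured in the line bundle $\cO(-jE_u)|_{E_u}$. Dividing
each sum by its lowest term, we get
\begin{equation*}z_u(k,j)=[t^{d_j-k}]\ \Delta_j(t)/(1-t).\tag{6}\end{equation*}
By \ref{vertex}, $C_u$ is smooth away from the point $Q=\{s=0\}$. Hence
$z_u(k,j)$ is $1$ if $d_j-k\in S_{Q,j}$, and $0$ otherwise. On the other hand,
the sections $\rho_js^n$ with $n\in S_{Q,j}$ form a basis of $(\gr\cB_u)_j$,
and their orders at $o_u$ are $d_j-n$. This proves (a).

Now consider the two series of \ref{surg} for the germ $W_u$ and its vertex
$u$. The degree of $u$ in $\Gamma_u$ is $\delta_u-1$, so the $j$-th coefficient
of $Z_u$ is $\sum_{k\geq0}z_u(k,j)$. The $j$-th coefficient of $H_u$ is
$\#\{k\geq0:(k,j)\in\Sigma_u\}$. Indeed, the initial form of a holomorphic
function has no pole at $o_u$, and the functions of \ref{edge} with $k\geq0$
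lie in $\hat\cO_{W_u}$. Thus $Z_u=H_u$. The function $\tau$ shows that $C_u$ is
$\Q$-Cartier. So (b) follows from (4), (5) and the inductive hypothesis.
\end{proof}

\subsection{Remark.}
If $g(x,y)$ is irreducible, then $\{g+z^n=0\}$ is planar, with $\tau=z$. So
\ref{alex}(b) contains the main theorem of \cite{NN3}.

\section{Properties of unicuspidal curves}

\subsection{Lemma.}\label{chi} {\em Let $Y$ be a normal projective rational
surface with rational singularities and $b_2(Y)=1$. Then
$\chi(\cO_Y(D))\geq0$ for every Weil divisor $D$.}

\begin{proof}
Take a good resolution $\tilde Y$ with $n$ exceptional curves, and a line
bundle $\cL$ which extends $\cO(D)$ from the smooth locus. By the Leray
sequence, $\chi(\cO_Y(D))\geq\chi(\cL)$. Write $2c_1(\cL)-K=c'+c''$, where
$c''$ is exceptional and $c'$ is orthogonal to the exceptional curves. Since
$K^2=9-n$, Riemann--Roch gives
$$8\chi(\cL)=c'^2+c''^2+n-1 .$$
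Let $d$ be the sum of the correction terms of the links, in the induced
$spin^c$ structures. By \ref{dinv}, after twisting $\cL$ by an exceptional
divisor we have $c''^2+n=4d$.

Remove from $\tilde Y$ neighborhoods of the exceptional sets, and of arcs
joining them. Then reverse the orientation. The result is negative definite
with $b_2=1$, and it is bounded by the connected sum of the links. Hence
$-c'^2+1\leq4d$, which gives $\chi(\cL)\geq0$.
\end{proof}

\subsection{Saturated rings.}
Let $A$ be a two-dimensional, positively graded Gorenstein domain. Assume that
$C=\Proj A$ is rational, smooth away from a point $Q$, and unibranch at $Q$.
Let $\cM_j$ be the sheaf associated with $A(j)$, so that $A_j=H^0(\cM_j)$. We
consider only those $j$ with $\cM_j\neq0$, and we define $d_j$ and $S_{Q,j}$ as
before. We call $A$ {\em saturated} if, for all $j$,
\begin{equation*}\dim A_j=\#\{n\in S_{Q,j}:\ n\leq d_j\}.\tag{7}\end{equation*}
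This means that each such $n$ is the order of a global section.

\subsection{Proposition.}\label{BLprop} {\em Let $\cA$ be either a positively
graded polynomial ring in three variables, or a ring $A'[\xi]$, where $A'$ is
normal and Gorenstein, $\Proj A'=\PP^1$, and $\deg\xi>\max(a(A'),0)$. If
$A=\cA/(F)$ is as above, then it is saturated.}

\begin{proof}
Set $a:=a(A)$. Since $a(\cA)<0$, we have $a<\deg F$. The surface $Y=\Proj\cA$
is rational, with $b_2=1$. Its singularities are quotient singularities, except
possibly for the vertex in the second case. The ring of this vertex is a
Veronese subring of $A'$ with negative $a$-invariant, so the vertex is rational
too.

Assume first that $0\leq j\leq a$. Resolve the pair $(Y,C)$, and then blow up
many times the point of the strict transform of $C$ over $Q$. Let $E$ be the
last exceptional curve. Contract all the other exceptional curves, to get
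$\pi:Y'\to Y$. The strict transform $C'\cong\PP^1$ meets $E$ transversally at a
smooth point of $Y'$, and $C'^2\ll0$.

Let $D$ be a Weil divisor on $Y'$ which represents $\cO_Y(j)$ off $E$. Set
$$\cL_k:=\cO(D+kC')/\cO(D+(k-1)C').$$
These are line bundles on $C'$. Choose the coefficient of $E$ in $D$ so that
$\deg\cL_0=-1$. The difference $\deg\cL_k-kC'^2$ is bounded independently of
$k$ and of the number of blow-ups. So $\deg\cL_k\geq0$ for $k<0$, and
$\deg\cL_k<0$ for $k>0$.

Therefore, under the contraction of $C'$, the direct image of $\cO(D)$ is
reflexive and the first direct image vanishes. The same estimate for $D=0$
shows that the new singularity is rational. By \ref{chi},
$\chi(\cO_{Y'}(D))\geq0$. Hence the subsheaf
$\cI:=\pi_*\cO(D)\subset\cO_Y(j)$, which has finite colength, satisfies
$\chi(\cI)\geq0$.

A global section of $\cI$ vanishes on $C$, so it is zero because $j<\deg F$.
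Also $H^2(\cI)=H^2(\cO_Y(j))=0$, because $j>a(\cA)$. Hence $H^1(\cI)=0$. Thus
each local section of $\cO_Y(j)$ at $Q$ is congruent to a global one modulo
$\cI$. The sections of $\cI$ restrict to sections of $\cL_0$, so they have
order greater than $d_j$ at $Q$. This proves (7).

Next, $d_k<0$ for $k<0$, since a tensor power of $\cM_k$ maps to a negative
line bundle. So (7) is trivial for $j<0$.

Finally, assume that $j>a$. Then $H^1(\cM_j)=0$, so
$\dim A_j=d_j+1-\#(\Z_{\geq0}\setminus S_{Q,j})$. It suffices to show that
every integer $n>d_j$ lies in $S_{Q,j}$. Suppose that one does not. By the
residue pairing, $\cM_{a-j}=\mathcal Hom(\cM_j,\omega_C)$ then has a local
section of order $-1-n$, measured in the dual line bundle of degree $-2-d_j$.
Thus $d_{a-j}\geq n-1-d_j\geq0$, a contradiction.
\end{proof}

\subsection{Lemma.}\label{up} {\em Let $A$ be saturated, and let
$A'=A[\xi]/(P)$ be a step of a tower. Assume that $\Proj A'$ is rational and
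unibranch, with only one point over $Q$. Assume also that $A$ and $A'$ are
normal away from the lines over $Q$. Then $A'$ is saturated.}

\begin{proof}
Let $\nu$ be the order along the line over $Q$ in the normalization. Choose
homogeneous $\alpha,\beta\in A$ of positive degrees, such that $\alpha$ does
not vanish at $Q$, and $\beta$ vanishes only at $Q$. Such a $\beta$ exists,
since $A$ contains all the elements of its normalization with large $\nu$.

The ring $\gr_\nu A$ has one basis element for each pair $(j,n)$ realized by a
global section. Inverting $\alpha$ gives the pairs with $n\in S_{Q,j}$.
Inverting $\beta$ gives the pairs with $n\leq d_j$. So $A$ is saturated exactly
when $\gr_\nu A$ is the intersection of these two localizations, that is, when
it is free over $\C[\alpha,\beta]$. The same criterion holds for $A'$.

Filter $A'$ by giving $\xi$ a very negative order. The associated graded ring
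is $(\gr_\nu A)[\xi]/(\xi^m)$, where $m=\deg_\xi P$. Apply \ref{tower} to the
$\beta$-adic completions, with $D=\C[\alpha][[\beta]]$. The extension of the
valuation is unique by assumption. So $\gr_\nu A'$ is a tower over $\gr_\nu A$,
and hence it is free over $\C[\alpha,\beta]$.
\end{proof}

\section{The link of $\{f=0\}$}

\subsection{Proof of Theorem \ref{A}.}\label{pfA}
Let $\varphi$ be the filtration of $B=\hat\cO_X$ induced by the weighted order.
Then $\gr_\varphi B=\C[x,y,z]/(\mathrm{in}\,f)$. Take a homogeneous system of
parameters $\alpha,\beta$ of equal degrees, and set $D=\C[[\alpha,\beta]]$. The
normalized weighted blow-up is finite over the blow-up of the
$(\alpha,\beta)$-plane. So its exceptional curves correspond to the extensions
of $\varphi|_D$. After rescaling $\varphi$, the only extension is $v$.

By \ref{tower}, $\mathrm{in}\,f=F_0^n$ with $F_0$ irreducible, and
\begin{equation*}
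G=\C[x,y,z,\xi_1,\ldots,\xi_s]/(F_0,\ldots,F_s),\qquad
\deg\xi_i>\deg F_{i-1}.\tag{8}
\end{equation*}
Here $F_i$ involves only $x,y,z,\xi_1,\ldots,\xi_i$, and it is monic of degree
$n_i\geq2$ in $\xi_i$. Moreover, $n=\prod n_i$. By Serre vanishing,
$G_j=H^0(\cM_j)$ for $j\gg0$. Since $G$ is Cohen--Macaulay, this holds for all
$j$. This proves (a). Part (b) follows from \ref{isplanar} and \ref{alex}(b).

By duality, $h^1(\cM_j)=\dim G_{a(G)-j}$. Hence
$\pc H_v=\sum_{j\geq0}h^1(\cM_j)=\sum_{j\leq a(G)}\dim G_j$, and (2) follows
from (5) and (b).

Finally, refine the resolution in each branch as in \ref{edge}. The vertex $v$
has no parent, so the computation which led to (6) now gives
\begin{equation*}z_v(j)=[t^{d_j}]\ \Delta_j(t)/(1-t)^2.\tag{9}\end{equation*}
For $j\gg0$ this equals $\chi(\cM_j)=h_v(j)$. So $H_v-Z_v$ is a polynomial. By
(4), (5) and (b), its value at $1$ is $p_g(X)-\fs(M)$. This is (3). \qed

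\subsection{Example.}
If the tangent cone is an irreducible plane curve $C$ of degree $d$, then
$\cM_j=\cO_C(j)$ and $d_j=jd$. Take the rational quintic whose two cusps have
the semigroups $\langle3,4\rangle$ and $\langle2,7\rangle$ (cf. \cite{LMN}). By
(9), $z_v(j)$ counts the ways of writing $5j$ as the sum of one element from
each semigroup. For $j=0,1,2$ we get $1,1,6$, while $h_v(j)=1,3,6$. For
$j\geq3$ the two numbers agree. Hence $p_g=\fs(M)+2$ for {\em every} isolated
singularity with this tangent cone whose link is a rational homology sphere.

\subsection{Proof of Theorem \ref{B}.}
If $C$ is smooth away from one point $Q$, then (9) equals the right hand side
of (7). So by (3), it suffices to show that $G$ is saturated. In case (a) we
have $G=\C[x,y,z]/(\mathrm{in}\,f)$, and \ref{BLprop} applies.

In case (b), take the smallest good resolution which contains $E_v$. It is
obtained from the minimal one by repeatedly blowing up the center of $v$. So
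all the branches at $v$, except at most one, are strings attached by an end. At
such a branch the pair $(X_v,C)$ is toric, and $G$ is normal along the
corresponding line. Thus $\Spec G$ is smooth away from the line over one point
$Q$.

Let $A_0\subset\cdots\subset A_s=G$ be the tower (8). By flatness, each
$\Spec A_i$ is smooth away from the image of this line. If it is singular along
this image, then the image has only one line above it. If all the $A_i$ are
normal, (7) is clear. Otherwise, let $A_i$ be the first one which is not
normal. The inequalities in (8) give $a(A_k)<\deg F_k$ for all $k$, by
induction. So $A_i$ is saturated by \ref{BLprop}. The later rings are saturated
by \ref{up}. \qed

\vspace{2mm}

For curves with several cusps we use the following statement, in which no
assumption is made on the tangent cone of $X'$. The cycle $b$ in its proof
comes from the Zariski decomposition studied by Wahl \cite{W}.

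\subsection{Proposition.}\label{rig} {\em Let $X$ and $X'$ be as in
\ref{Cthm}. Assume that the projectivized tangent cone $C$ of $X$ has degree
$d$, and at least two singular points. Then the tangent cone of $X'$ is reduced
and irreducible of degree $d$, and $p_g(X')=p_g(X)$.}

\begin{proof}
Note that $d\geq4$. Let $v$ be the root of $X$ given by the weights $(1,1,1)$.
Let $\Gamma$ be the graph of the smallest good resolution containing $E_v$, and
let $E$ be its reduced exceptional divisor. The maximal ideal cycle $Z$
satisfies $Z_v=1$, $Z\cdot E_v=-d$, and $Z\cdot E_u=0$ for $u\neq v$. The
$E_v$-coefficient of $-K-E$ is $d-3$.

The branch of each singular point of $C$ contains a node of $\Gamma$. So $v$
belongs to the subtree $\Gamma_0$ spanned by the nodes, and $\Gamma$ is
obtained from the minimal good graph by blowing up intersection points. By
\cite{Neu}, the oriented link determines the minimal good graph. Hence $X'$
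also has a resolution with graph $\Gamma$.

Let $b$ be the rational cycle which has the same coefficients as $-K-E$ on
$\Gamma_0$, and satisfies $b\cdot E_u=0$ off $\Gamma_0$. The complement of
$\Gamma_0$ consists of strings with determinants $\alpha\geq2$. Since
$(-K-E)\cdot E_u=2-\delta_u$, we get $b\geq-K-E$. For $u\in\Gamma_0$ we get
$$b\cdot E_u=2-\delta_u+\sum1/\alpha\leq0,$$
where the sum is over the strings attached to $u$. The inequality holds because
$u$ has either two neighbors in $\Gamma_0$, or one such neighbor and at least
two strings.

Blow up the resolution of $X'$ until the maximal ideal becomes invertible, say
$\cO(-Z')$. Pull back $b$ and $Z$. We still have $b\geq-K-E$, and
$b\cdot E_u\leq0$ for all $u$. Let $m=-Z'^2$ be the multiplicity of
$X'=\{f'=0\}$.

Suppose that $Z'\cdot E_u<0$. In generic linear coordinates, $dx\wedge dy$ has
order $2Z'_u-1$ along $E_u$, and $\partial f'/\partial z$ has order at least
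$(m-1)Z'_u$. Their quotient has divisor $K$. Hence $b_u\geq(m-3)Z'_u$. So the
cycle $b-(m-3)Z'$ has non-negative coefficients at these vertices, and
non-positive intersection with all the other curves. By negative definiteness
it is effective.

Set $k:=Z'_v\geq1$. The cycle $Z'-kZ$ is orthogonal to $Z$. Altogether,
$$d-3\geq(m-3)k\qquad\mbox{and}\qquad m=k^2d-(Z'-kZ)^2\geq k^2d .$$
Therefore $k=1$, $m=d$ and $Z'=Z$. So $v$ is a root of $X'$ for the weights
$(1,1,1)$.

Let $G'$ be its graded ring, written as in (8). By \ref{pfA}, the Hilbert
series of $G$ and $G'$ both differ from $Z_v$ by polynomials. For a complete
intersection, the polar part at $t=1$ determines the $a$-invariant. Hence
$a(G')=d-3$. But if $s\geq1$, then (8) gives
$$a(G')=\deg F_0-3+\sum_i(n_i-1)\deg\xi_i>n_1\cdots n_s\deg F_0-3=d-3 .$$
So $s=0$, and the tangent cone of $X'$ is reduced and irreducible. By (2), both
geometric genera equal $\binom d3+\sum_i\fs(M_i)$.
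\end{proof}

\subsection{Proof of Theorem \ref{Cthm}.}
If $X$ violates (1), then by \ref{B}(a) its projectivized tangent cone has at
least two singular points. So (a) follows from \ref{rig}.

For (b), if one of the two curves has at least two singular points, apply
\ref{rig}. Otherwise $p_g(X)=\fs(M)=p_g(X')$ by \ref{B}(a). The Milnor number
and the signature are determined by $p_g$ and the link. \qed

\end{document}
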